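\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The critical window for the diameter of random Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the random Cayley graph $\mathcal{G}(G,p)$, the elements of a group $G$ of order $n$ are taken as generators independently with probability $p$. For $d=2$ and $d=3$ we determine, for every group and every $p$, the probability that the diameter is at most $d$, up to an error $o(1)$. In particular, these two thresholds are always sharp.

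For every fixed $d\geq4$ we show that the threshold need not be sharp, and we find the extent of the failure: during the transition $p^d$ can grow by a factor arbitrarily close to $2\lfloor d/2\rfloor-2$, and by no larger factor.

We also extend the known universal bounds on the threshold from $d=O(\sqrt{\log n/\log\log n})$ to $d=o(\log n/\log\log n)$. For the upper bound we reach the asymptotically optimal range of $d$.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a group of order $n$ and let $S\subseteq G$. The Cayley graph $\Gamma(G;S)$ is the simple graph on $G$ obtained by joining $g$ to $sg$ for all $g\in G$ and $s\in S\setminus\{1\}$. Putting the elements of $G$ into $S$ independently with probability $p$ gives the model $\mathcal{G}(G,p)$. We study the probability that $\Gamma\in\mathcal{G}(G,p)$ has diameter at most $d$, where $d\geq2$. The natural parameter is
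\[ t=p^dn^{d-1}. \]
All asymptotic statements refer to $n\to\infty$ and are uniform over the groups and the values of $p$ under consideration. The integer $d$ is fixed unless we say otherwise.

We first review what is known. In the binomial random graph $\mathcal{G}(n,p)$ with $t=2\log n+c$, the probability tends to $\exp\{-e^{-c}/2\}$, by a theorem of Bollob\'as~\cite{Bol}. For Cayley graphs the answer depends on the group. Christofides and Markstr\"om~\cite{CM} proved that for $d=2$ the transition takes place between $t=(1/4-\eps)\log n$ and $t=(2+\eps)\log n$, and that neither constant can be improved. In~\cite{CMrange} they gave a criterion which locates this threshold up to a factor $1+o(1)$, and they found all the constants that occur. Christofides, Markstr\"om and Savvidou~\cite{CMS} showed that the optimal universal constants for diameter $d$ are $2^{-d}$ and $d!$, provided that $d\leq(1-\gamma)\sqrt{\log n/(2\log\log n)}$ for a fixed $\gamma>0$. For abelian groups of odd order and fixed $d$, Zhi~\cite{Zhi} found the limiting probability, together with a Poisson process limit.

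For $0<\alpha<1$, let $t_\alpha$ be the value of $t$ at which $\Pr(\diam\Gamma\leq d)=\alpha$. The above results suggest that only the location of the threshold depends on the group, and that the threshold is always \emph{sharp}, in the sense that $t_\beta/t_\alpha\to1$ for all $\alpha<\beta$. We will see that this holds in a strong form for $d=2,3$, and fails for every $d\geq4$.

To state the results we need some notation. A \emph{signed product} of $g_1,\ldots,g_j$ is a product of $g_1^{\pm1},\ldots,g_j^{\pm1}$ taken in any order. We write $W(g_1,\ldots,g_j)$ for the set of these products. Let $\cH_x$ be the family of all $d$-element sets $E\subseteq G$ with $x\in W(E)$, and put
\[ \mu(x)=p^d|\cH_x|,\qquad \bar\mu=\frac1n\sum_{x\in G}\mu(x). \]
By a \emph{word} we mean, unless stated otherwise, a non-empty reduced group word of length at most $d$. Its \emph{values on} a set $T\subseteq G$ are obtained by substituting distinct elements of $T$ for its letters. An occurrence of $z^{-1}$ counts as an occurrence of the letter $z$. A word is \emph{repetitive} if each of its letters occurs at least twice, so a repetitive word has at most
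\[ h=\lfloor d/2\rfloor \]
letters. Let $q(x)$ be the probability that no repetitive word takes the value $x$ on $S$. Finally, let $X$ contain one element from each set $\{x,x^{-1}\}$ with $x\neq1$, and define
\[ \lambda=\sum_{x\in X}q(x)e^{-\mu(x)}. \]
For $d\leq3$ the repetitive words are powers of one letter, and so
\[ \lambda=\sum_{x\in X}(1-p)^{\ell(x)}\exp\{-p^d|\cH_x|\}, \]
where $\ell(x)$ is the number of $g\in G$ with $g^j\in\{x,x^{-1}\}$ for some $2\leq j\leq d$.

\begin{theorem}\label{T:23}
Let $d\in\{2,3\}$, let $G$ be any group of order $n$, let $0\leq p\leq1$ and let $\Gamma\in\mathcal{G}(G,p)$. Then
\begin{equation}\label{EQ:main}
\Pr(\diam\Gamma\leq d)=e^{-\lambda}+o(1).
\end{equation}
\end{theorem}

For $d=2$ the sum $\lambda$ is a version of the one in the criterion of~\cite{CMrange}, and the constants $2$ and $1/4$ of~\cite{CM} correspond to the bounds $n/2\leq|\cH_x|\leq4n$. For example, in an elementary abelian $2$-group we have $\lambda=(n-1)e^{-t/2}$, so at $t=2\log n+c$ the probability tends to $\exp\{-e^{-c/2}\}$. For larger $d$ the formula remains true outside one interval.

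\begin{theorem}\label{T:all}
Let $d\geq4$ and $\eps>0$. Then~\eqref{EQ:main} holds for every group $G$ and every $p$ such that
\[ \bar\mu\leq(1-\eps)\log n\qquad\text{or}\qquad\bar\mu\geq(2h-2+\eps)\log n. \]
In the first case $\lambda\to\infty$. If $G$ is abelian, then~\eqref{EQ:main} holds for every $p$.
\end{theorem}

From these two results we deduce how long the transition can last.

\begin{theorem}\label{T:width}
Fix $0<\alpha<\beta<1$ and let $G$ be any group of order $n$.
\begin{itemize}
\item[(a)] If $d\leq3$ or $G$ is abelian, then $t_\alpha$ is within $o(1)$ of the value of $t$ at which $\lambda=\log(1/\alpha)$, and $t_\beta-t_\alpha=O(1)$.
\item[(b)] If $d\geq4$, then $t_\beta\leq(2h-2+o(1))t_\alpha$.
\end{itemize}
\end{theorem}

The next theorem shows that the interval in Theorem~\ref{T:all} and the factor in Theorem~\ref{T:width}(b) are both best possible, for every $d\geq4$.

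\begin{theorem}\label{T:coarse}
Let $d\geq4$ and $0<\eps<1/2$. There are $\delta>0$ and a family of groups, with $n\to\infty$ and $\bar\mu=(1+o(1))2^dt$, such that throughout the range
\[ (1+\eps)\log n\leq2^dt\leq(2h-2-\eps)\log n \]
we have $\delta\leq\Pr(\diam\Gamma\leq d)\leq1-\delta$, while $\lambda\to\infty$.
\end{theorem}

Thus, for fixed $d$, every family of groups has a sharp threshold for diameter $d$ if and only if $d\leq3$. Our last two results allow $d$ to depend on $n$.

\begin{theorem}\label{T:grow}
Let $\eps,\gamma\in(0,1)$, let $3\leq d\leq(1-\gamma)\sqrt{\log n/\log\log n}$ and let $G$ be any group of order $n$. With high probability, $\diam\Gamma>d$ if $\bar\mu\leq(1-\eps)\log n$, and $\diam\Gamma\leq d$ if $\bar\mu\geq(2+\eps)d\log n$.
\end{theorem}

These two values of $t$ differ by a factor of about $2d$, compared with $2^dd!$ for the universal bounds. When $d\to\infty$ the ratio of the corresponding values of $p$ tends to $1$. So in this range the critical probability of every group is determined asymptotically. The universal bounds of~\cite{CMS} themselves hold in a much longer range.

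\begin{theorem}\label{T:range}
Let $\eps,\gamma\in(0,1)$ and let $G$ be any group of order $n$.
\begin{itemize}
\item[(a)] If $2\leq d\leq(1-\gamma)\log n/\log\log n$ and $t\geq(1+\eps)d!\log n$, then with high probability $\diam\Gamma\leq d$. This is false for $d=\lceil(1+\gamma)\log n/\log\log n\rceil$.
\item[(b)] If $2\leq d=o(\log n/\log\log n)$ and $t\leq(1-\eps)2^{-d}\log n$, then with high probability $\diam\Gamma>d$.
\end{itemize}
\end{theorem}

We do not know the optimal range of $d$ in part~(b).

Our starting point is taken from earlier work. The families $\cH_x$, and the device of passing to elements $x$ for which they are nearly disjoint, come from~\cite{CM,CMrange} for $d=2$ and from~\cite{CMS} in general. As in~\cite{CMS,Zhi}, unlikely short representations are discarded by a correlation inequality. To reach an arbitrary group we must also handle the elements for which repetitive words are likely, and the pairs for which $\cH_x$ and $\cH_y$ overlap heavily.

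The paper is organised as follows. Sections~2 and~3 contain the probabilistic and the group theoretic tools. Theorems~\ref{T:23}--\ref{T:width} are proved in Section~4, and the groups of Theorem~\ref{T:coarse} are constructed in Section~5. Section~6 treats growing $d$.

\section{Probabilistic Tools}

From now on $S$ is the random generating set and $k=pn$, so that $k^d=tn$. Let $\cF$ be a family of non-empty subsets of $G$. A set \emph{avoids} $\cF$ if it contains no member of $\cF$, and $\Av(\cF)$ denotes the event that $S$ avoids $\cF$. The \emph{weight} of $\cF$ is $\nu(\cF)=\sum_{F\in\cF}p^{|F|}$. We write $\Delta(\cF)$ for the sum of $p^{|E\cup F|}$ over all ordered pairs of distinct intersecting members of $\cF$.

Besides the inequalities of Markov, Chebyshev and Chernoff we use four standard results. See~\cite{AS} for the first two, \cite[Chapter~3]{BLM} for the third and~\cite[Chapter~2]{BHJ} for the fourth.

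\begin{theorem}[Kleitman's Inequality]
Decreasing events are positively correlated. In particular, $\Pr(\Av(\cF))\geq\exp\{-\nu(\cF)/(1-p)\}$.
\end{theorem}

\begin{theorem}[Janson's Inequality]
We have $\Pr(\Av(\cF))\leq\exp\{-\nu(\cF)+\Delta(\cF)\}$.
\end{theorem}

\begin{theorem}[Efron--Stein Inequality]
Every real function $f$ on the subsets of $G$ satisfies $\Var f(S)\leq p\sum_{g\in G}\E\big(f(S)-f(S\cup\{g\})\big)^2$.
\end{theorem}

\begin{theorem}[Poisson Approximation]\label{T:BHJ}
If $N$ counts how many of the decreasing events $B_1,\ldots,B_j$ occur, then
\[ |\Pr(N=0)-e^{-\E N}|\leq\Var N-\E N+2\sum_i\Pr(B_i)^2. \]
\end{theorem}

The families produced by repetitive words may be too clustered for Janson's inequality. We therefore need two lemmas in which only the sizes of the members of $\cF$ are restricted.

\begin{lemma}\label{L:decouple}
Let $t=\Theta(\log n)$ and let $K$ be a constant. Suppose that the members of $\cF$ have size less than $d$, that the members of $\cH$ have size $d$, and that every $(d-1)$-set lies in at most $K$ members of $\cH$. Then
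\[ \Pr(\Av(\cF\cup\cH))\leq(1+o(1))e^{-\nu(\cH)}\Pr(\Av(\cF))+O(n^{-10}). \]
\end{lemma}

\begin{proof}
Form $\cH(\theta)$ by keeping each member of $\cH$ with probability $\theta$, independently of everything else. Call a set \emph{free} if it avoids $\cF\cup\cH(\theta)$, and let $f(\theta)$ be the probability that $S$ is free. Differentiating, we get
\[ -f'(\theta)=p^d\sum_{E\in\cH}\Pr\big(S\cup E\text{ avoids }(\cF\cup\cH(\theta))\setminus\{E\}\big). \]
Every member of $\cF\cup\cH$ other than $E$ misses an element of $E$. So the event above holds whenever $S\cup T$ is free for all $(d-1)$-sets $T\subseteq E$. By the union bound,
\[ -f'(\theta)\geq\nu(\cH)f(\theta)-Kp^d\sum_{|T|=d-1}\big(f(\theta)-\Pr(S\cup T\text{ is free})\big). \]
By Chernoff's inequality, $|S|\geq k-k^{2/3}$ with probability at least $1-n^{-11}$. Hence
\begin{align*}
\sum_{|T|=d-1}\Pr(S\cup T\text{ is free})&=p^{1-d}\,\E\left[\binom{|S|}{d-1}\one_{\{S\text{ is free}\}}\right]\\
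&\geq(1-O(k^{-1/3}))\binom n{d-1}(f(\theta)-n^{-11}).
\end{align*}
It follows that $f'\leq-(\nu(\cH)-\eta)f+O(n^{-10})$, where $\eta=O(tk^{-1/3})=o(1)$. Integrating this differential inequality over $[0,1]$ gives the result.
\end{proof}

\begin{lemma}\label{L:block}
Suppose that the members of $\cF$ have size at most $d$. Let $b(T)$ be the number of $g\in G$ for which $T\cup\{g\}$ does not avoid $\cF$. Then for every $u>0$,
\[ \Pr\big(\Av(\cF)\text{ and }pb(S)\geq u\big)\leq2^d\exp\{-u/2^{d+1}\}. \]
\end{lemma}

\begin{proof}
Form $S'$ by keeping each element of $S$ independently with probability $1/2$. Given a set $S$ which avoids $\cF$, the variable $b(S')$ is at most $b(S)$ and has mean at least $2^{1-d}b(S)$. So $b(S')\geq2^{-d}b(S)$ with probability at least $2^{-d}$. On the other hand, given $S'$, the other elements of $G$ lie in $S$ independently, each with probability at least $p/2$. So the conditional probability of $\Av(\cF)$ is at most $\exp\{-pb(S')/2\}$. Therefore
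\begin{align*}
2^{-d}\Pr\big(\Av(\cF)\text{ and }pb(S)\geq u\big)&\leq\Pr\big(\Av(\cF)\text{ and }pb(S')\geq2^{-d}u\big)\\
&\leq\exp\{-u/2^{d+1}\}.\qedhere
\end{align*}
\end{proof}

\section{Group Theoretic Tools}

Let $M=2^dd!$ be the number of formal signed products of $d$ letters. Estimates like (a) and (b) below appear in~\cite[Section~3]{CMS}. Part~(c) says that no element is much harder to reach than an average one.

\begin{lemma}\label{L:count}
Let $d\geq2$, possibly depending on $n$, and suppose that $M=o(n)$.
\begin{itemize}
\item[(a)] For $x\in G$ and $0\leq i<d$, every $i$-set lies in at most $2^dd^in^{d-1-i}$ members of $\cH_x$. In particular $\mu(x)\leq2^dt$. Every $d$-set belongs to at most $M$ of the families $\cH_x$.
\item[(b)] If $x\neq1$, then $\mu(x)\geq(1-o(1))t/d!$.
\item[(c)] If $x\neq1$ and $d\geq3$, then $\mu(x)\geq(1-o(1))\bar\mu/(2d)$. If in addition $G$ is abelian, then $\mu(x)\geq(1-o(1))\bar\mu/2$.
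\end{itemize}
\end{lemma}

\begin{proof}
For (a), choose the signs, the positions of the $i$ given elements, and all but one of the other factors. The last factor is then determined. Also $|W(E)|\leq M$ for every $d$-set $E$.

If $d=2$, then $\cH_x$ contains all the pairs $\{g,gx\}$, which gives (b). Let $d\geq3$ and put $\Sigma=\sum_{|T|=d-1}|W(T)|\geq\binom n{d-1}$. There are $\Sigma$ pairs $(T,g)$ with $|T|=d-1$ and $xg^{-1}\in W(T)$. By (a), applied with $d-1$ in place of $d$, at most $2^ddn^{d-2}=o(\Sigma)$ of them have $g\in T$. For the others $T\cup\{g\}\in\cH_x$. Thus $|\cH_x|\geq(1-o(1))\Sigma/d$, which proves (b). Splitting signed products according to their last factor gives
\[ \sum_{y\in G}|\cH_y|=\sum_{|E|=d}|W(E)|\leq2\sum_{|E|=d}\sum_{g\in E}|W(E\setminus\{g\})|\leq2n\Sigma. \]
In an abelian group $|W(E)|\leq2|W(E\setminus\{g\})|$ for each $g\in E$, so the bound improves to $2n\Sigma/d$. This proves (c).
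\end{proof}

The families $\cH_x$ and $\cH_y$ can share a large proportion of their members. We show next that this proportion is bounded away from $1$ unless $y=x^{\pm1}$. We use the following form of the finite unions theorem, which follows from Hindman's theorem~\cite{Hin} by compactness.

\begin{theorem}\label{T:FU}
For every $j$ there is an $R$ with the following property. In any $j$-colouring of the non-empty subsets of $\{1,\ldots,R\}$ there are non-empty sets $I_1,I_2,I_3$, with $\max I_1<\min I_2$ and $\max I_2<\min I_3$, whose seven non-empty unions have the same colour.
\end{theorem}

\begin{lemma}\label{L:equations}
For every $j$ there is a $c_j>0$ with the following property. Given $j$ equations in one unknown $s\in G$, each of the form $s^{\pm1}\beta s^{\pm1}=\delta$ with any choice of signs and with $\beta\neq\delta$, at least $c_jn$ elements of $G$ satisfy none of them.
\end{lemma}

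\begin{proof}
We claim that there are no $a,b,c\in G$ such that $a,b,c,ab,ac,bc,abc$ all solve the same equation. Interchanging $\beta$ and $\delta$ if necessary, we may assume that the equation is $s\beta s^{-1}=\delta$ or $s\beta s=\delta$.

In the first case, since $a$ and $ab$ are solutions, $b$ commutes with $\beta$. As $b$ is a solution, $\beta=\delta$.

In the second case, if $u$ and $uc$ are solutions, then substituting $\beta u=u^{-1}\delta$ into $uc\beta uc=\delta$ gives $ucu^{-1}=\delta c^{-1}\delta^{-1}$. Comparing $u=a$ with $u=ab$, we see that $b$ commutes with $c$. Taking $u=b$ now gives $c\delta c=\delta$. As $c\beta c=\delta$, we again get $\beta=\delta$. This proves the claim.

Take $R$ from Theorem~\ref{T:FU} and let $s_1,\ldots,s_R$ be independent uniform elements of $G$. For non-empty $I$, let $s_I$ be the product of the $s_i$ with $i\in I$, in increasing order. Some $s_I$ solves none of the equations, for otherwise colouring each $I$ by an equation which $s_I$ solves would contradict the claim. Since every $s_I$ is uniform, we can take $c_j=2^{-R}$.
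\end{proof}

\begin{lemma}\label{L:separate}
If $y\neq1$ and $x\notin\{y,y^{-1}\}$, then $|\cH_y\setminus\cH_x|=\Omega(n^{d-1})$.
\end{lemma}

\begin{proof}
Call $(g_1,\ldots,g_j)$ \emph{good} if its entries are distinct and different from $1$, and $W(g_1,\ldots,g_j)$ contains $y$ but not $x$. The tuple $(y)$ is good. Given a good $j$-tuple with $j<d$, consider
\[ (g_1,\ldots,g_{j-1},s,sg_j). \]
For every $s$, one of its signed products equals $y$. Each of its signed products has the form $\alpha s^{\pm1}\beta s^{\pm1}\gamma$, where $\alpha,\beta,\gamma$ do not depend on $s$. Putting $s=1$ shows that $\alpha\beta\gamma\in W(g_1,\ldots,g_j)$, so $\beta\neq\alpha^{-1}x\gamma^{-1}$. By Lemma~\ref{L:equations} there are $\Omega(n)$ choices of $s$ for which no signed product equals $x$, and all but at most $2j$ of them give a good tuple. The new tuple determines both $s$ and the old tuple. By induction there are $\Omega(n^{d-1})$ good $d$-tuples.
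\end{proof}

The remaining two lemmas are needed only in Section~5. Write $\cl(x)$ for the size of the conjugacy class of $x$ and $\cl(G)=\sum_x1/\cl(x)$ for the number of classes. Let $\sq(G)$ be the largest number of square roots of an element of $G$, and put
\[ \eta_G(x)=\max\left\{\frac{\sq(G)}{|G|},\frac{\cl(G)}{|G|},\frac1{\cl(x)}\right\}. \]

\begin{lemma}\label{L:quadratic}
Let $w$ be a cyclically reduced word of any length in $z_0,z_1,\ldots$, in which every letter occurs twice or not at all, and some letter other than $z_0$ occurs. If $z_0=x$ and the other letters are independent uniform elements of $G$, then $\Pr(w=1)\leq\eta_G(x)$.
\end{lemma}

\begin{proof}
We regard $w$ as a cyclic word. Suppose that a letter $z\neq z_0$ occurs twice with the same sign, say $w=zuzv$. Then $w=1$ means $(zu)^2=v^{-1}u$, which has probability at most $\sq(G)/|G|$.

Otherwise each letter $z\neq z_0$ of $w$ cuts it into two non-empty arcs $u,v$, with $w=z^{\pm1}uz^{\mp1}v$. Given the other letters, the probability that $w=1$ is at most $1/\cl(u)$. Among all arcs containing $z_0$ at most once, let $u$ be a shortest one. No letter occurs twice in $u$, since it would cut out a shorter arc. So either $u=z_0^{\pm1}$, which gives the bound $1/\cl(x)$, or $u$ is uniformly distributed, which gives the bound $\cl(G)/|G|$.
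\end{proof}

Hypotheses on class sizes and involutions are used in a similar way in~\cite[Theorem~1.6]{CM} and~\cite[Theorem~1.6]{CMS}.

\begin{lemma}\label{L:mu}
Let $d\geq3$ and $x\neq1$.
\begin{itemize}
\item[(a)] If $x^2\neq1$, then $\mu(x)\geq(1-M\eta_G(x)-o(1))2^dt$. If $x^2=1$, then $\mu(x)$ is at least half of this bound.
\item[(b)] If $x$ is central and $x^2=1$, then $\mu(x)\leq2^dt/(2d)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w=g_1\cdots g_d$ and let $w'\neq w^{\pm1}$ be another formal signed product. Change variables to $z_0=w$ and $z_i=g_1\cdots g_i$ for $1\leq i<d$. Then each of $z_0,\ldots,z_{d-1}$ occurs twice in $w'z_0^{-1}$ before cancellation. Write $w'=uz_0^{\pm1}v$, with $u,v$ reduced and not involving $z_0$. Some letter other than $z_0$ survives the cyclic reduction of $w'z_0^{-1}$. Indeed, if the sign is positive, the word would otherwise be trivial, giving $w'=w$. If it is negative, then $uz_0^{-1}vz_0^{-1}$ is already cyclically reduced, and $u=v=1$ would give $w'=w^{-1}$.

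By Lemma~\ref{L:quadratic}, at least $(1-M\eta_G(x))n^{d-1}$ tuples satisfy $w=x$ and $w'\neq x$ for all $w'\neq w^{\pm1}$. By symmetry the same holds with any of the $M$ formal signed products as $w$. In this way a tuple is counted at most once if $x^2\neq1$, and at most twice if $x^2=1$. As $d\geq3$, only $O(n^{d-2})$ of these tuples have two equal entries. Dividing by $d!$ gives (a).

For (b), if a signed product equals $x$, then so do its $d$ cyclic shifts and their inverses. So each member of $\cH_x$ accounts for at least $2d$ of the $2^dn^{d-1}$ signed sequences with product $x$.
\end{proof}

\section{Proofs of Theorems~\ref{T:23},~\ref{T:all} and~\ref{T:width}}

All three theorems will follow from the next one.

\begin{theorem}\label{T:general}
Let $d\geq2$ and $0<\eps<1$. Then~\eqref{EQ:main} holds under either of the following conditions, and under the first one $\lambda\to\infty$.
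\begin{itemize}
\item[(i)] $\bar\mu\leq(1-\eps)\log n$.
\item[(ii)] $\mu(x)\geq\left(\frac{h-1}d+\eps\right)\log n$ for every $x\neq1$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $B_x$ be the event that $x$ is at distance greater than $d$ from $1$. Let $\cR_x$ be the family of sets of size at most $h$ on which some repetitive word takes the value $x$, so that $q(x)=\Pr(\Av(\cR_x))$. For $Y\subseteq X$ put
\[ N_Y=\sum_{x\in Y}\one_{B_x},\qquad\Lambda_Y=\sum_{x\in Y}e^{-\mu(x)}\one_{\Av(\cR_x)},\qquad\lambda_Y=\E\Lambda_Y. \]
Then $\lambda_X=\lambda$. Since $\Gamma$ is vertex transitive and $B_x=B_{x^{-1}}$, we have $\diam\Gamma\leq d$ if and only if $N_X=0$. We begin by comparing the moments of $N_Y$ and $\Lambda_Y$, assuming that $t=\Theta(\log n)$.

Let $C_x$ be the event that no non-repetitive word with fewer than $d$ letters takes the value $x$ on $S$. For $x\neq1$ we have
\[ B_x=\Av(\cH_x)\cap\Av(\cR_x)\cap C_x. \]
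A non-repetitive word has a letter which occurs exactly once. So if it has $j$ letters, then at most $n^{j-1}$ substitutions give $x$. Thus $\Pr(C_x)=1-O(k^{d-1}/n)=1-o(1)$. Kleitman's inequality and Lemma~\ref{L:decouple}, which applies by Lemma~\ref{L:count}(a), now give
\begin{equation}\label{EQ:first}
\Pr(B_x)=(1+o(1))q(x)e^{-\mu(x)}+O(n^{-10}),\qquad\E N_Y=(1+o(1))\lambda_Y+o(1).
\end{equation}

Call $x$ and $y$ \emph{close} if $\nu(\cH_x\cap\cH_y)>1/\log n$. By Lemma~\ref{L:count}(a), $x$ is close to at most $M\mu(x)\log n=O(\log^2n)$ elements. Let $x,y\in X$ be distinct. If they are not close, then Lemma~\ref{L:decouple} gives
\[ \Pr(B_x\cap B_y)\leq(1+o(1))e^{-\mu(x)-\mu(y)}\Pr(\Av(\cR_x\cup\cR_y))+O(n^{-10}). \]
If they are close, then Lemmas~\ref{L:decouple} and~\ref{L:separate} give
\[ \Pr(B_x\cap B_y)\leq\Pr(\Av(\cR_x\cup\cH_x\cup\cH_y))\leq n^{-\Omega(1)}q(x)e^{-\mu(x)}+O(n^{-10}). \]
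Summing over all pairs, we obtain
\begin{equation}\label{EQ:second}
\E N_Y(N_Y-1)\leq(1+o(1))\E\Lambda_Y^2+o(\lambda_Y+1).
\end{equation}

\smallskip
\noindent\textbf{Case I.} \emph{Condition (i) holds.}
\smallskip

Both $\lambda$ and $\Pr(\diam\Gamma>d)$ decrease with $p$, so we may assume equality in (i). Then $t=\Theta(\log n)$ by Lemma~\ref{L:count}. By Markov's inequality, at least $\eps n/2$ elements satisfy $\mu(x)\leq(1-\eps/2)\log n$. Among them we can find $Y\subseteq X$ of size $\Omega(n/\log n)$ on which $\mu$ varies by at most $1$. The sum $\sigma=\sum_{x\in Y}e^{-\mu(x)}$ tends to infinity, and $\Lambda_Y\leq\sigma$ always.

The expected number of values of repetitive words on $S$ is
\[ \sum_{x\in G}(1-q(x))=O(k^h)=O(\sqrt{n\log n})=o(|Y|). \]
Hence $\lambda\geq\lambda_Y=(1-o(1))\sigma\to\infty$ and $\E\Lambda_Y^2\leq(1+o(1))\lambda_Y^2$. By~\eqref{EQ:first}, \eqref{EQ:second} and Chebyshev's inequality, $N_Y>0$ with high probability. So both sides of~\eqref{EQ:main} tend to $0$.

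\smallskip
\noindent\textbf{Case II.} \emph{Condition (ii) holds.}
\smallskip

Here $t=\Omega(\log n)$. At $t=2d!\log n$ we have $\lambda\to0$ by Lemma~\ref{L:count}(b), and so $\E N_X\to0$ by~\eqref{EQ:first}. By monotonicity, \eqref{EQ:main} holds for all larger $t$. We may therefore assume that $t=\Theta(\log n)$.

We claim that $\Var\Lambda_X=o(\lambda+1)$. Put $D_g=\Lambda_X(S)-\Lambda_X(S\cup\{g\})$, so that $0\leq D_g\leq n$. With probability $1-O(n^{-10})$ we have $|S|\leq2k$. In that case adding $g$ creates only $O(k^{h-1})$ new values of repetitive words, and (ii) gives $D_g\leq n^{-\eps/2}$. Let $b_x$ be the function $b$ of Lemma~\ref{L:block} for the family $\cR_x$. By the Efron--Stein inequality,
\begin{align*}
\Var\Lambda_X&\leq n^{-\eps/2}\,p\sum_g\E D_g+o(1)\\
&=n^{-\eps/2}\sum_{x\in X}e^{-\mu(x)}\E\big[pb_x(S)\one_{\Av(\cR_x)}\big]+o(1).
\end{align*}
Apply Lemma~\ref{L:block} with $u$ a large constant multiple of $\log n$. Since $pb_x(S)\leq n$, the last expectation is $O(q(x)\log n+n^{-10})$, and the claim follows.

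Now~\eqref{EQ:first} and~\eqref{EQ:second} give $\Var N_X-\E N_X\leq o(\lambda^2+1)$. Passing to a subsequence, we may assume that $\lambda$ either tends to infinity or is bounded. In the first case~\eqref{EQ:main} follows from Chebyshev's inequality. In the second it follows from Theorem~\ref{T:BHJ}, because $\max_{x\in X}\Pr(B_x)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:23}]
If $\bar\mu\leq\frac12\log n$, then (i) holds. Otherwise Lemma~\ref{L:count}(a) and (b) give $\mu(x)\geq(\log n)/(3M)$ for all $x\neq1$. Since $h=1$, condition (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:all}]
The first case is (i). In the second, Lemma~\ref{L:count}(c) gives (ii) with $\eps/(3d)$ in place of $\eps$. Now let $G$ be abelian. If $\bar\mu\leq(1-1/d)\log n$, then (i) holds. Otherwise Lemma~\ref{L:count}(c) gives $\mu(x)\geq(\frac12-\frac1{2d}-o(1))\log n$ for all $x\neq1$. This implies (ii), as $\frac{h-1}d\leq\frac12-\frac1d$.
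\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:width}]
Regard $\lambda$ as a continuous function of $t$. Each $q(x)$ is non-increasing, so Lemma~\ref{L:count}(b) gives $\lambda(t+s)\leq e^{-s/(2d!)}\lambda(t)$ for $s\geq0$ and large $n$. Together with~\eqref{EQ:main}, this proves (a).

For (b), fix $\eps>0$ and let $\bar t=\Theta(\log n)$ be the value of $t$ at which $\bar\mu=\log n$. By Theorem~\ref{T:all}, $t_\alpha\geq(1-\eps)\bar t$ for large $n$. Put $t'=\max\{t_\alpha,(2h-2+\eps)\bar t\}$. If $t_\beta>t'$, then~\eqref{EQ:main} holds at both $t'$ and $t_\beta$, and its left hand side lies in $[\alpha,\beta]$. So $\lambda=\Theta(1)$ at both points, and $t_\beta\leq t'+O(1)$. As $\eps$ is arbitrary, (b) follows.
\end{proof}

\section{Proof of Theorem~\ref{T:coarse}}

Our group will have a subgroup $Z$ consisting of about $k^{h-1}/\log n$ central involutions and the identity. By Lemma~\ref{L:mu}, these are the last elements to be reached by signed products. It will also have about $1/p$ \emph{special} elements, so that $S$ contains a bounded random number of them. If $S$ contains enough special elements, then their commutators with products of $h-1$ other generators cover $Z$. If it contains none, then repetitive words give little help.

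Fix a prime $r>3$ with $(1-M/r)(1+\eps)>1$, and a large constant $L$ to be chosen later. Let $m\to\infty$ through the powers of $3$ with $m\equiv1\pmod r$. Choose an elementary abelian $2$-group $Z$, and then a power $Q$ of $2$, such that
\[ \frac{Lm^{h-1}}{\log m}\leq|Z|<\frac{2Lm^{h-1}}{\log m}\qquad\text{and}\qquad\frac{m^d}{\log m}\leq n:=rm^2Q|Z|<\frac{2m^d}{\log m}. \]
Then $Q=\Theta(m^{d-h-1})$. In particular $Q=\Omega(m)$, $Q=O(\sqrt n)$ and $Q/|Z|\to\infty$. For $t$ in the range of the theorem and large $m$, we have $m/2\leq k\leq2m$. We take $G=G_1\times G_2$, where both factors are built from variants of the Suzuki $2$-groups~\cite{Hig}.

Let $\phi:\F_Q\to Z$ be an additive surjection, and let $G_1=\F_Q\times Z$ with the multiplication
\[ (\alpha,z)(\alpha',z')=(\alpha+\alpha',\,z+z'+\phi(\alpha\alpha'^2)). \]
We identify $Z$ with the central subgroup $\{0\}\times Z$ of $G_1$, and hence with a central subgroup of $G$. The group $G_1$ has the following properties.
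\begin{itemize}
\item[(P1)] At most $3Q$ elements square to the identity. Indeed, $(\alpha,z)^2=(0,\phi(\alpha^3))$.
\item[(P2)] The commutator of $(\alpha,z)$ and $(\alpha',z')$ is $\psi(\alpha,\alpha')=\phi(\alpha\alpha'^2+\alpha^2\alpha')$. For $\alpha\neq0$ the image of the additive map $\psi(\alpha,\cdot)$ has index at most $2$ in $Z$, and for all but $o(Q)$ values of $\alpha$ it equals $Z$. Indeed, the image is $\phi(\alpha^3\ker\Tr)$, where $\Tr$ is the trace to $\F_2$. This equals $Z$ unless $\Tr$ vanishes on $\alpha^{-3}\ker\phi$, which happens for at most $3|Z|$ values of $\alpha$.
\item[(P3)] A function $G_1\to G_1$ given by a product of constants and of copies of a variable and its inverse is either constant or has all fibres of size at most $3|G_1|/|Z|$. Indeed, if the variable $(\alpha,z)$ occurs an odd number of times, then the function is a bijection. Otherwise its first coordinate is constant and its second is $\phi(f(\alpha))$, for a polynomial $f$ of degree at most $3$.
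\end{itemize}

Next let $P=\F_m\times\F_m$ with the multiplication
\[ (\alpha,\beta)(\alpha',\beta')=(\alpha+\alpha',\,\beta+\beta'+\alpha\alpha'^3). \]
The subgroup $K=\{0\}\times\F_m$ is central in $P$. If $\alpha\neq0$, then $(\alpha,\beta)$ commutes with $(\alpha',\beta')$ exactly when $\alpha'\in\{0,\pm\alpha\}$. The $r$-th roots of unity $\zeta\in\F_m$ act on $P$ by the automorphisms $(\alpha,\beta)\mapsto(\zeta\alpha,\zeta^4\beta)$, and for $\zeta\neq1$ these fix only the identity. Let $G_2$ be the semidirect product. It is a Frobenius group of odd order $rm^2$, so no element outside $P$ commutes with a non-identity element of $P$. This gives one more property.
\begin{itemize}
\item[(P4)] In $G_2$ every non-identity element has at least $r$ conjugates, and every element outside $K$ has at least $m$. Moreover $\sq(G_2)=1$ and $\cl(G_2)\leq2|G_2|/m$.
\end{itemize}

We call the elements of $G_1\times K$ \emph{special}. There are $n/(rm)$ of them. Every other $x$ has $\eta_G(x)\leq2/m$, so $\bar\mu=(1+o(1))2^dt$ by Lemmas~\ref{L:count}(a) and~\ref{L:mu}(a). The rest of the theorem follows from three claims.

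\smallskip
\noindent\textbf{Claim 1.} \emph{With high probability, every element outside $Z$ is within distance $d$ of $1$.}
\smallskip

By (P2) and (P4), every $x\notin Z$ has $\eta_G(x)\leq1/r$ when $m$ is large. By Lemma~\ref{L:mu}(a) and the choice of $r$, there is a constant $c>1$ such that $\mu(x)\geq c\log n$ if $x^2\neq1$, and $\mu(x)\geq\frac c2\log n$ if $x^2=1$. By (P1) there are $O(\sqrt n)$ elements of the second kind. The claim follows from~\eqref{EQ:first} and the union bound.

\smallskip
\noindent\textbf{Claim 2.} \emph{With probability bounded away from $0$, every element of $Z$ is within distance $d$ of $1$.}
\smallskip

We may assume that $S\supseteq S_1\cup S_2$, where $S_1,S_2$ are independent random sets with parameter $p/2$. Let $b$ be a large constant integer. The number of special elements in $S_1$ is binomial with mean between $1/(4r)$ and $1/r$, so it equals $b$ with probability bounded away from $0$. Condition on this. List these elements in random order as $a_1,\ldots,a_b$, and let $\alpha_i$ be the $\F_Q$-coordinate of $a_i$. Up to an error $o(1)$ in total variation, the $\alpha_i$ are independent and uniform.

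Let $V_i=\ker\psi(\alpha_i,\cdot)$. For a uniform $\alpha_j$, a given non-zero element lies in $V_j$ with probability at most $2/|Z|$, by (P2) and the symmetry of $\psi$. So for $j\neq i$ the expected size of $V_i\cap V_j$, given $\alpha_i$, is at most $1+2|V_i|/|Z|$. Recall that $|Z|$ and $Q/|Z|$ tend to infinity. Hence, with high probability, all the maps $\psi(\alpha_i,\cdot)$ are onto and $|V_i\cap V_j|\leq Q/(b|Z|)$ for all $i\neq j$. Fix such an $S_1$.

For $x\in Z$, let $U$ be the set of $u\in G_1\times P$ such that $[a_i,u]=x$ for some $i$. As $K$ is central in $P$, this condition says that the $\F_Q$-coordinate of $u$ lies in a union of $b$ cosets, one of each $V_i$. By inclusion--exclusion, $\theta=|U|/n$ satisfies
\[ \frac b{2r|Z|}\leq\theta\leq\frac b{|Z|}. \]
Consider the family of $(h-1)$-sets whose product in some order lies in $U$. There are $\theta n^{h-1}$ ordered tuples with product in $U$. Since $\theta n\to\infty$, almost all of them have distinct entries. So the weight of this family, with respect to $p/2$, is $O(\log n)$ and at least
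\[ (1-o(1))\frac{(k/2)^{h-1}\theta}{(h-1)!}\geq2\log n, \]
provided that $b$ is large in terms of $d,r$ and $L$. Moreover $\Delta=O(k^{h-2}\theta\log n)=o(1)$. By Janson's inequality and the union bound, with high probability every $x\in Z$ equals some $[a_i,u]$, where $u$ is a product of $h-1$ elements of $S_2$. This expression has length $2h\leq d$, which proves the claim.

\smallskip
\noindent\textbf{Claim 3.} \emph{With probability bounded away from $0$, some element of $Z$ is at distance greater than $d$ from $1$. Moreover $\lambda\to\infty$.}
\smallskip

Let $G_0=(G_1\setminus Z)\times(G_2\setminus K)$. Its complement has $O(n/m)$ elements, so $\pi=\Pr(S\subseteq G_0)$ is bounded away from $0$. Let $x\in Z\setminus\{1\}$. We say that $F\subseteq G_0$ \emph{reaches} $x$ if some word has a value on $F$ whose $G_1$-coordinate is $x$. Let $\cF_x$ consist of those inclusion-minimal sets $F$ reaching $x$ for which either
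\begin{itemize}
\item[(1)] $|F|\leq h-1$, or
\item[(2)] $|F|=h$ and some repetitive word takes the value $x$ on $F$.
\end{itemize}
A subset of $G_0$ which avoids $\cF_x$ also avoids $\cR_x$. We will show that for every $T\subseteq G_0$,
\begin{equation}\label{EQ:spread}
\sum_{F\in\cF_x,\ F\supsetneq T}p^{|F|-|T|}=
\begin{cases}O(m^{h-1}/|Z|)&\text{if }T=\emptyset,\\ O(m^{h-2}/|Z|)&\text{otherwise,}\end{cases}
\end{equation}
where the implied constants depend only on $d$.

By minimality, a word witnessing that $F\in\cF_x$ uses every element of $F$. Fix a word $w$ with $j>|T|$ letters, and an assignment of the elements of $T$ to some of these letters. There are $O(1)$ ways to do this. Choose the remaining letters uniformly from $G$, and single out one of them. For $w$ to witness a minimal set, the $G_1$-coordinate of $w$ must be a non-constant function of that letter, since otherwise the letter could be replaced by $1$. By (P3), the probability that this function is non-constant and takes the value $x$ at the chosen element is at most $3/|Z|$. So the contribution to~\eqref{EQ:spread} is $O(k^{j-|T|}/|Z|)$. This is enough unless $j=h$ and $|T|\leq1$.

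In that case we may take $w$ to be repetitive with value $x$. If its length were $2h+1$, then exactly one letter would occur an odd number of times, and its values on $G_0$ would have non-zero $\F_Q$-coordinate. So every letter occurs twice. Also $w$ is cyclically reduced, by minimality and because $x$ is central. Condition on the letter assigned to $T$, or on any one letter if $T=\emptyset$. Its $G_2$-coordinate must lie outside $K$. By Lemma~\ref{L:quadratic} and (P4), the $G_2$-coordinate of $w$ is then trivial with probability at most $2/m$. The two coordinates are independent, so we gain this extra factor, and~\eqref{EQ:spread} follows.

By~\eqref{EQ:spread} we can choose $L$ so that $\nu(\cF_x)\leq\frac\eps4\log m$. By Lemma~\ref{L:mu}(b) we have $\mu(x)\leq(h-1-\frac\eps2)\log m$. Thus
\[ \sigma(x):=\nu(\cF_x\cup\cH_x)\leq(h-1-\eps/4)\log m. \]
Of two distinct intersecting sets, at least one strictly contains their intersection. So~\eqref{EQ:spread} also gives $\Delta(\cF_x\cup\cF_y)=O(m^{-1}\log^2m)=o(1)$.

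Each set belongs to $O(1)$ of the families $\cF_x\cup\cH_x$. Hence we can greedily choose $Y\subseteq Z\setminus\{1\}$ of size $\Omega(|Z|/\log^2n)$ such that, for distinct $x,y\in Y$, the common members of $\cF_x\cup\cH_x$ and $\cF_y\cup\cH_y$ have weight at most $1/\log n$. For $x\in Y$ put
\[ B_x'=\{S\subseteq G_0\}\cap\Av(\cF_x\cup\cH_x)\cap C_x\subseteq B_x. \]
By Kleitman's inequality, $\Pr(B_x')\geq(1-o(1))\pi e^{-\sigma(x)}$. The event $S\subseteq G_0$ says that $S$ avoids a family of singletons, and it is independent of $\Av(\cF_x\cup\cF_y)$. So Lemma~\ref{L:decouple} and Janson's inequality give
\[ \Pr(B_x'\cap B_y')\leq(1+o(1))\pi e^{-\sigma(x)-\sigma(y)} \]
for distinct $x,y\in Y$. Let $N'$ count the events $B_x'$ which occur. Then $\E N'\geq m^{\eps/4-o(1)}\to\infty$, and by the Cauchy--Schwarz inequality
\[ \Pr(N'>0)\geq\frac{(\E N')^2}{\E(N'^2)}\geq(1-o(1))\pi. \]
Finally $N_X\geq N'$, so $\lambda\to\infty$ by~\eqref{EQ:first}. This proves the claim and the theorem. \qed

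\section{Proofs of Theorems~\ref{T:grow} and~\ref{T:range}}

In this section $d$ may depend on $n$, and implied constants do not depend on $d$. By monotonicity we assume that equality holds in each hypothesis on $t$ or $\bar\mu$.

\begin{proof}[Proofs of Theorems~\ref{T:grow} and~\ref{T:range}(b)]
Put $\tau=2^dt$. In both theorems $M=n^{o(1)}$, $\tau\geq1$ and $k\geq n^{1/d}/2$. We first check that $d^2\tau^2=o(k)$. In Theorem~\ref{T:range}(b) we have $\tau\leq\log n$, while $k$ exceeds every fixed power of $\log n$. In Theorem~\ref{T:grow}, Lemma~\ref{L:count}(b) gives $\tau=O(dM\log n)$. As $M\leq(2d)^d\leq(\log n)^{d/2}$, we get $d^2\tau^2\leq(\log n)^{d+O(1)}=o(n^{1/d})$.

By Lemma~\ref{L:count}(a), for all $x,y\in G$,
\begin{equation}\label{EQ:Delta}
\Delta(\cH_x\cup\cH_y)\leq4\tau^2\sum_{i=1}^{d-1}\binom di\left(\frac dk\right)^i=o(1).
\end{equation}
If $\bar\mu=(2+\eps)d\log n$, then Janson's inequality and Lemma~\ref{L:count}(c) give $\Pr(B_x)=o(1/n)$ for all $x\neq1$. So $\diam\Gamma\leq d$ with high probability.

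In the two remaining statements $\bar\mu\leq(1-\eps)\log n$. The expected number of signed sequences of $j$ elements of $S$ is $2^j\E|S|^j\leq2^jk(k+1)\cdots(k+j-1)$. For $j=d$, the sequences of distinct elements contribute at least $(2k)^d(1-d^2/n)$. So the expected number of signed sequences of length at most $d$ which use fewer than $d$ distinct elements is
\[ O(d^2/k)(2k)^d=O(d^2\tau n/k)=o(n). \]
Hence all but $o(n)$ elements have probability $o(1)$ of being the product of such a sequence. By Markov's inequality, $\Omega(n)$ of these elements satisfy $x\neq1$ and $\mu(x)\leq(1-\eps/2)\log n$. Each of the latter is close, in the sense of Section~4, to at most $M\log^2n$ elements. So we can choose among them a set $Y$ of size $n^{1-o(1)}$ containing no two close elements. For distinct $x,y\in Y$, the inequalities of Kleitman and Janson together with~\eqref{EQ:Delta} give
\[ \Pr(B_x)\geq(1-o(1))e^{-\mu(x)},\qquad\Pr(B_x\cap B_y)\leq(1+o(1))e^{-\mu(x)-\mu(y)}. \]
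As $\sum_{x\in Y}e^{-\mu(x)}\to\infty$, Chebyshev's inequality shows that with high probability some $B_x$ occurs.
\end{proof}

The estimate~\eqref{EQ:Delta} is not available in the range of Theorem~\ref{T:range}(a). Instead we expose the generators one at a time and cover $G$ by random translates. The argument is in the spirit of the work of Erd\H{o}s and R\'enyi~\cite{ER} on random subproducts.

\begin{proof}[Proof of Theorem~\ref{T:range}(a)]
We have $k\geq(d/e)n^{1/d}\geq(d/e)(\log n)^{1+\gamma}$, so $d\log n=o(k)$ and $d^2=o(k)$. Put $s=\lfloor k-k^{3/4}d^{-1/2}\rfloor$. Then $|S|\geq s$ with high probability, and
\[ \binom sd=(1-o(1))\frac{k^d}{d!}=(1+\eps-o(1))n\log n. \]
We can generate $S$ by choosing its size first, and then drawing independent uniform elements $g_1,g_2,\ldots$ until that many distinct ones have appeared. So it suffices to show that, with high probability, every element of $G$ is a product of $d$ of $g_1,\ldots,g_s$.

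For $i\leq s$, let $A_i$ be the set of products $g_{j_1}\cdots g_{j_{d-1}}$ with $j_1<\cdots<j_{d-1}<i$. Two different index sets give the same product with probability $1/n$. Since $\binom{i-1}{d-1}\leq\frac ds\binom sd=o(n)$, the non-negative variable $\binom{i-1}{d-1}-|A_i|$ has mean $o\big(\binom{i-1}{d-1}\big)$. Summing over $i$ and using Markov's inequality, we find that with high probability
\[ \sum_{i\leq s}|A_i|\geq(1+\eps/2)n\log n. \]
Let $U_i=G\setminus\bigcup_{j\leq i}A_jg_j$. The sets $A_i$ and $U_{i-1}$ are determined by $g_1,\ldots,g_{i-1}$. Given these elements, the mean of $|U_i|$ is $|U_{i-1}|(1-|A_i|/n)$. Hence
\[ |U_i|\exp\Big\{\frac1n\sum_{j\leq i}|A_j|\Big\} \]
is a supermartingale with initial value $n$. With high probability its final value is less than $n^{1+\eps/2}$. Together with the previous bound this gives $U_s=\emptyset$, as required.

To see that the range is best possible, let $d=\lceil(1+\gamma)\log n/\log\log n\rceil$ and $t=(1+\eps)d!\log n$, and let $G$ be an elementary abelian $2$-group. Now $k=(1+o(1))(d/e)n^{1/d}$, so $d=o(k)$ and $d^2/k\geq(\log n)^{\Omega(1)}$. In particular $|S|\leq k+d/4$ with high probability. In that case the number of elements within distance $d$ of $1$ is at most
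\[ \sum_{j\leq d}\binom{\lfloor k+d/4\rfloor}j\leq\frac2{d!}\left(k+\frac d4-\frac{d-1}2\right)^d\leq2e^{-d^2/(5k)}\frac{k^d}{d!}=o(n), \]
and so $\diam\Gamma>d$.
\end{proof}

\end{document}
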